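# Exact binding threshold and first-order soliton-to-droplet transition of a dipolar Bose gas in one and two dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study self-bound states of a dipolar Bose gas in a tube and in a planar trap, using the three-dimensional extended Gross-Pitaevskii functional without an ansatz or a dimensional reduction. A bound on the dipolar energy shows that solitons and droplets are separated by a forbidden interval of kinetic energy. From it we prove, in both geometries, that droplets form through a first-order transition at every scattering length $0<a_s<a_{\rm dd}$ once the trap is weak enough. For the planar trap we give explicit conditions, met by current erbium parameters, under which the critical atom number is exactly the Townes value. This threshold meets the first-order line at a critical end point. Just above the threshold the soliton has a localized breathing mode, whose frequency and diverging structure factor we determine exactly to leading order.

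## I. Introduction

A wave packet can hold itself together in two ways. In a bright soliton, attraction is balanced by dispersion. In a quantum droplet, it is balanced by the Lee-Huang-Yang (LHY) repulsion of quantum fluctuations [1]. Cheiney *et al.* [2] showed that a Bose mixture in a waveguide supports both states, connected either smoothly or through a bistable region.

Dipolar gases extend this question to two dimensions (2D), where they support stable solitons [3–5]. Schubert *et al.* [6] recently analyzed $^{166}$Er in quasi-1D and quasi-2D traps, using a variational model and numerical solutions of the extended Gross-Pitaevskii equation (eGPE). At selected parameters they found a crossover and a first-order transition in each geometry. They also gave a variational lower estimate of the atom number of a 2D soliton. Zhang *et al.* [7] have since treated the fully trapped gas with a Gaussian ansatz, sum rules and simulations.

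Rigorous work has mostly addressed existence. It covers droplet ground states [8,9], reduced dipolar models [10,11], and local minimizers under partial confinement [12]. The order of the self-binding transition has been studied for other nonlocal equations [13]. To our knowledge, neither the soliton-to-droplet transition nor the 2D threshold has been established for the full dipolar eGPE.

Here we establish both, and go beyond Ref. [6] in four respects.

1. We prove that the transition is of first order in an explicit parameter region of both geometries. A smooth crossover is confined to a window of scattering lengths that closes as the trap is weakened.
2. We replace the estimate of the 2D critical atom number by its exact value, which is 46% larger.
3. We show that the 2D phase diagram has a critical end point.
4. We find a localized breathing mode of the 2D soliton, whose structure factor diverges at the threshold.

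Section II introduces the model and the energy bounds. Sections III and IV treat the tube and the plane, Sec. V evaluates the formulas for erbium, and Sec. VI concludes. The longer proofs are in the Appendices.

## II. Theoretical Framework

### A. Extended Gross-Pitaevskii equation

We consider $\mathcal N$ atoms polarized along $z$. A harmonic trap of frequency $\omega_\perp$ acts in $\nu$ directions: $x$ for the plane ($\nu=1$), and $x,y$ for the tube ($\nu=2$). As in Ref. [6], the interaction in momentum space is $(4\pi\hbar^2/m)[a_s+a_{\rm dd}(3k_z^2/k^2-1)]$. The LHY energy density is $\frac25\gamma_{\rm QF}|\Psi|^5$, with $\gamma_{\rm QF}=\frac{128\hbar^2}{3m}\sqrt{\pi a_s}\,(a_s^2+\frac32a_{\rm dd}^2)$.

Let $a=a_{\rm dd}-a_s>0$. We measure lengths in $\ell=\sqrt{\hbar/m\omega_\perp}$ and energies in $\hbar\omega_\perp$, and set $u=\sqrt{4\pi a}\,\ell\Psi$ and $n=|u|^2$. Three parameters remain:

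$$
M=\int n=\frac{4\pi a\mathcal N}{\ell},\qquad \alpha=\frac{3a_{\rm dd}}{a}>3,\qquad \beta=\frac{16\sqrt{a_s}\,(a_s^2+\frac32a_{\rm dd}^2)}{3\pi a^{3/2}\ell}. \tag{1}
$$

The energy per atom is $(\nu+F)/2$, where

$$
F=K-W+L,\qquad W=U-\alpha D, \tag{2}
$$

$$
K=\frac1M\int\big(|\nabla u|^2+2Vn\big)-\nu,\qquad U=\frac1M\int n^2,
$$

$$
D=\frac1M\int\frac{d^3k}{(2\pi)^3}\frac{k_z^2}{k^2}|\tilde n|^2,\qquad L=\frac{4\beta}{5M}\int n^{5/2}.
$$

Here $V$ is the trap potential. We also write $T_i=\|\partial_iu\|_2^2/M$ and $T=T_x+T_y$.

A state is called *bound* if $F\le0$. Jensen's inequality gives $L\ge\frac45\beta U^{3/2}$, so every bound state obeys

$$
K+\alpha D+L\le U\le(5/4\beta)^2. \tag{3}
$$

Replacing $u$ by $|u|$ raises none of the $T_i$, so minimizers can be taken nonnegative.

### B. Bogoliubov-de Gennes equations

A minimizer solves the eGPE $\hat Hu=\mu u$. Let $H_-=\hat H-\mu$, and let $H_+$ be the linearization of $(\hat H-\mu)u$ under real variations of $u$. The modes satisfy $H_-H_+f=\omega^2f$, with normalization $\langle f,H_+f\rangle=\omega$. Their frequencies follow from the min-max principle for

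$$
\omega^2=\frac{\langle f,H_+f\rangle}{\langle f,H_-^{-1}f\rangle},\qquad f\perp u. \tag{4}
$$

A mode is localized if it lies below the emission threshold $E_{\rm th}=\nu/2-\mu$. Its structure factor per atom is $S(k_z)=|\int e^{ik_zz}uf|^2/M$.

### C. Energy bounds

We use three known sharp inequalities:

$$
\int_{\mathbb R^2}|h|^4\le\frac{\|h\|_2^2\|\nabla h\|_2^2}{G},\qquad \int_{\mathbb R^2}|h|^6\le\frac{\|\nabla h\|_2^2}{\pi}\int_{\mathbb R^2}|h|^4, \tag{5}
$$

$$
\|h\|_2^6\le\frac{27}{16\pi^2}\|h'\|_2^2\|h\|_1^4\quad\text{on }\mathbb R. \tag{6}
$$

They are taken from Refs. [14], [15] and [16], respectively. The constant is $G=\|Q\|_2^2/2\approx5.850$, where the Townes profile $Q>0$ solves $\nabla^2Q-Q+Q^3=0$. By an area-preserving rescaling, $\|\nabla h\|_2^2$ in Eq. (5) may be replaced by $2\|\partial_1h\|_2\|\partial_2h\|_2$.

Our main tool, proved in Appendix A, is that every state satisfies

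$$
(U-D)^3\le27(\alpha-1)b^2\,D\,T_xT_yT,\qquad b=\frac{2M}{3\sqrt{\pi^3G(\alpha-1)}}. \tag{7}
$$

The same inequality holds with $U-2D$ on the left and $D'$ in place of $D$ on the right. Here $D'$ is defined like $D$, with the kernel $k_z^2(k_x^2+k_y^2)/k^4$.

Now use $4T_xT_y\le T^2$, together with $(W+X)^3\ge\frac{27}4W^2X$ for $W\ge0$ and $X=(\alpha-1)D$. This gives the first of the bounds

$$
W\le bT^{3/2},\qquad K\ge\frac{(T-\nu/2)^2}{T}. \tag{8}
$$

The second follows from the uncertainty relation $\int2Vn\ge M\nu^2/(4T)$.

For a bound state, the weighted arithmetic-geometric mean inequality gives

$$
U-D\ge K+(\alpha-1)D+L\ge(2K)^{1/2}[6(\alpha-1)D]^{1/6}(3L)^{1/3}.
$$

Inserting Eq. (7) and $L\ge\frac45\beta(U-D)^{3/2}$, we obtain

$$
b\ge\tfrac{32}{5}\,\beta\,(K/T)^{3/2}. \tag{9}
$$

## III. Quasi-1D Soliton-to-Droplet Transition

We keep $\nu$ general in this section, because the arguments also apply to the plane. We work in the range $b\sqrt\nu\le0.36$, that is,

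$$
M\le\bar M=0.54\sqrt{\pi^3G(\alpha-1)/\nu}\approx7.27\sqrt{(\alpha-1)/\nu}. \tag{10}
$$

A bound state has $K\le W$. By Eq. (8), it therefore satisfies

$$
\Gamma(T/\nu)\le b\sqrt\nu,\qquad\Gamma(\tau)=(\tau-\tfrac12)^2\tau^{-5/2}. \tag{11}
$$

For $\tau>1/2$ the function $\Gamma$ rises to a single maximum and then falls. Both $\Gamma(3/2)$ and $\Gamma(5)$ exceed $0.362$. Hence **no bound state has $3\nu/2\le T\le5\nu$**.

We call bound states below this interval *solitons* and those above it *droplets*. By Eq. (8),

$$
\text{solitons: }W<\tfrac23\nu,\qquad\text{droplets: }W\ge K\ge0.81\,T>4\nu. \tag{12}
$$

These names agree with the physical distinction. For a stationary bound state, the virial identity gives $\frac32L\ge T-3\nu$, so a stationary droplet needs the LHY term.

Let $e(M)$ be the infimum of $F$ over all states, and $e_s(M)$ its infimum over states with $T\le3\nu/2$. Appendix B shows that both are nonpositive, continuous in $M$ and $\beta$, and attained whenever they are negative. Because of the forbidden interval, a minimizer for $e_s$ is a local minimum of the full energy. In the tube $e_s<0$ for all $M$, so this soliton exists throughout the range (10).

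### A. Limits on the crossover

The bound on $W$ gives $e_s\ge-\frac23\nu$. In Appendix B we construct a droplet with $F<-0.9\nu$ and $M\le660\beta\sqrt{\alpha\ln\alpha}\le\bar M$, provided that

$$
\beta\sqrt{\nu\ln\alpha}\le\frac1{120}. \tag{13}
$$

The ground state then reaches the far side of the forbidden interval, which rules out a smooth crossover.

Since $\beta\propto\sqrt{\omega_\perp}$, condition (13) holds for every $0<a_s<a_{\rm dd}$ in a sufficiently weak trap. By Eq. (1), a crossover for $\ell\gg a_{\rm dd}$ requires

$$
1-\frac{a_s}{a_{\rm dd}}\le C\left[\frac{a_{\rm dd}^2}{\ell^2}\ln\frac{\ell}{a_{\rm dd}}\right]^{1/3}, \tag{14}
$$

with a numerical constant $C$. The crossover window thus closes at least as fast as $\omega_\perp^{1/3}$, up to the logarithm.

### B. Bistability

We next show that the transition occurs at a single atom number. Stretching a state as $u(x,y,z/\sigma)$ multiplies $M$ by $\sigma$. Among the contributions to $F$, it changes only $T_z$ and $D$, and

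$$
\frac{dF}{d\ln M}=-2T_z-2\alpha D'<0. \tag{15}
$$

For a droplet, $U-2D\ge W\ge0.81\,T$. The second form of Eq. (7) then gives

$$
2\alpha D'\ge\frac{8\,(0.81)^3}{27b^2}>1.2\,\nu.
$$

Solitons gain energy more slowly. Take a state with $T\le3\nu/2$ and reduce its amplitude, so that its norm falls from $M'$ to $M$. This preserves $K$ and $T$, and raises $F$ by at most $W(1-M/M')$. Hence

$$
e_s(M')-e_s(M)\ge-\tfrac23\nu\ln(M'/M). \tag{16}
$$

Let $\Delta=e_s-e\ge0$. Wherever a droplet is a ground state, and in particular wherever $\Delta>0$, the lower right derivative of $\Delta$ with respect to $\ln M$ exceeds $\nu/2$. The continuous function $\Delta$ therefore cannot return to zero. If it is positive anywhere in the range (10), there is a unique $M_1$ such that

$$
\Delta=0\ \text{ for }M\le M_1,\qquad\Delta\ge\frac\nu2\ln\frac M{M_1}\ \text{ for }M_1<M\le\bar M. \tag{17}
$$

All ground states below $M_1$ are solitons, and all those above are droplets.

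The chemical potential satisfies $2\mu=\nu+F+dF/d\ln M$ along any variation of a stationary state. Comparing the two slopes shows that it jumps:

$$
\mu(M_1^-)-\mu(M_1^+)>\frac\nu4\,\hbar\omega_\perp. \tag{18}
$$

The transition is therefore of first order. Under condition (13) it does occur, and Eqs. (9) and (12), together with the trial droplet, locate it:

$$
94\,\beta\sqrt{\alpha-1}\le M_1<660\,\beta\sqrt{\alpha\ln\alpha}. \tag{19}
$$

In the tube, the soliton remains a metastable state for all $M_1<M\le\bar M$. Expressed as atom numbers, both bounds in Eq. (19) are independent of the trap, whereas the limit (10) grows as $\omega_\perp^{-1/2}$. The bistable interval thus becomes arbitrarily wide in weak traps.

## IV. Quasi-2D Soliton-to-Droplet Transition

In the plane, binding requires a minimum atom number, which we determine first. We assume $\alpha\ge7$, equivalently $1<a_{\rm dd}/a_s\le7/4$. Our result is the following.

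**If $(\alpha-1)\beta^2\ge1/52$, the eGPE has a ground state if and only if**

$$
\mathcal N>\mathcal N_T=\frac{G}{\sqrt{8\pi}}\,\frac{\ell}{a_{\rm dd}-a_s}\approx1.167\,\frac{\ell}{a_{\rm dd}-a_s}. \tag{20}
$$

**For every $\beta>0$, $\mathcal N_T$ is the exact threshold for bound solitons.**

A 2D contact model with a frozen transverse profile suggests this value. The difficulty is to show that transverse compression, which strengthens the attraction, cannot bind fewer atoms.

Define $M_T=\sqrt{2\pi}G$ and $\lambda=1+\delta=M/M_T$. Then $b\approx0.7259\,\lambda/\sqrt{\alpha-1}$, so $M_T<\bar M$. Let $\phi_0(x)$ be the oscillator ground state and $\boldsymbol\rho=(y,z)$. The profile $R=Q/\sqrt{2G}$ has $\|R\|_2=\|\nabla R\|_2=1$ and $\int R^4=1/G$. We denote the Fourier transform of $R^2$ by $P(\kappa)$.

*Binding above the threshold.* For small $q$, the state $\sqrt M\,q\,\phi_0(x)R(q\boldsymbol\rho)$ has $T\simeq1/2$ and

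$$
F=-\delta q^2+O(q^3). \tag{21}
$$

It is bound for $\delta>0$, and a ground state then exists by Appendix B.

*No binding at or below the threshold.* Write $K=K_x+T_y+T_z$, where $K_x=\|(\partial_x+x)u\|_2^2/M$. Put $s=2\sqrt{T_yT_z}$ and $c^2=2G/3$. Appendix A proves

$$
U\le\lambda s\,\big(1+c\sqrt{K_x}\big). \tag{22}
$$

Completing the square gives

$$
F\ge-\delta s+\big(\sqrt{K_x}-\tfrac12\lambda cs\big)^2+\big(\alpha D-\lambda^2c^2T_yT_z\big)+L. \tag{23}
$$

Consider a bound state with $\lambda\le1.001$, so that $b<0.3$. Since $\Gamma(5/4)$ and $\Gamma(8)$ exceed $0.31$, either $T<5/4$ or $T>8$.

Suppose that $T<5/4$. We claim that $(K_x+T_y)^2\ge\frac32T_xT_y^2$. This is immediate if $T_x\le2/3$. Otherwise $T_y<7/12$, and the uncertainty relation $K_x\ge T_x-1+1/(4T_x)$ gives

$$
\Big(1+\frac{K_x}{T_y}\Big)^2-\frac32T_x\ge1+\frac{24}7K_x-\frac32T_x\ge\frac{27}{14}T_x+\frac6{7T_x}-\frac{17}7\ge\frac17.
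$$

It follows that

$$
(U-D)^3\ge K^3\ge\tfrac{27}4(K_x+T_y)^2T_z\ge\tfrac{81}8T_xT_y^2T_z.
$$

Equation (7) now yields

$$
\alpha D\ge\frac{27\pi^2\alpha}{80G\lambda^2}T_yT_z>3.97\,T_yT_z>\lambda^2c^2T_yT_z. \tag{24}
$$

The dipolar cost thus exceeds the gain from transverse compression. By Eq. (23), $F\ge-\delta s+L$, which is positive for $\delta\le0$. No bound soliton exists there.

Suppose instead that $T>8$. Then $K/T>(15/16)^2$, and Eq. (9) requires $b>5.27\beta$. For $\lambda\le1$ this means $(\alpha-1)\beta^2<1/52$, which completes the proof of Eq. (20).

### A. Continuous onset and breathing mode

Fix $\alpha\ge7$ and $\beta>0$, and let $\delta\to0^+$. We use $\simeq$ for quantities whose ratio tends to one. Appendix C shows that the soliton approaches the isotropic profile $\sqrt M\,q\,\phi_0R(q\boldsymbol\rho)$, with

$$
q\simeq\frac{2\delta}{3\Lambda},\qquad e_s\simeq-\frac{4\delta^3}{27\Lambda^2},\qquad E_{\rm th}\simeq\frac{q^2}2, \tag{25}
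$$

$$
\Lambda=\frac{\alpha M_T}{4}\int\frac{d^2\kappa}{(2\pi)^2}\,\kappa P(\kappa)^2+\frac45\beta M_T^{3/2}\int\phi_0^5\int R^5.
$$

Apart from the Goldstone modes, exactly one mode becomes soft relative to $E_{\rm th}$. It is the in-plane breathing mode, and it obeys

$$
\frac{\omega_B}{E_{\rm th}}\simeq2\sqrt{\frac\delta I},\qquad S_B(k_z=\kappa q)=\frac{\kappa^2P'(\kappa)^2+o(1)}{2\sqrt{I\delta}}, \tag{26}
$$

where $I=\int\rho^2R^2\approx1.19$ [17]. Both laws are independent of $\alpha$ and $\beta$. The mode is localized, its frequency vanishes as $\delta^{5/2}$, and its structure factor diverges as $(\mathcal N-\mathcal N_T)^{-1/2}$.

Reference [6] found no localized soliton mode at $a_s=40a_0$, and a structure factor that increases monotonically with $\mathcal N$ at $50a_0$. Equation (26) shows that neither observation extends down to the threshold. In particular, a localized mode does not by itself identify a droplet.

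A softening of the breathing mode was found variationally in Ref. [3]. Soft modes near the Townes point are also known from perturbation theory in optics [18] and in Bose mixtures [19], where the frequency exponent is $3/2$.

### B. Bistability

The results of Sec. III apply with $\nu=1$. Whenever $M_1$ exists, for instance under condition (13), a droplet ground state and a metastable soliton coexist for $\max(M_1,M_T)<M\le\bar M$.

To see how the lines $M_1$ and $M_T$ meet, define $\beta_*=\sup\{\beta:e(M_T)<0\}$. The trial droplet and Eq. (20) give

$$
\frac1{46\sqrt{\alpha\ln\alpha}}\le\beta_*\le\frac1{\sqrt{52(\alpha-1)}}. \tag{27}
$$

For $\beta<\beta_*$ we have $e(M_T)<0=e_s(M_T)$, so $M_1<M_T$. The unbound gas turns directly into a droplet, and the soliton is only metastable.

For $\beta>\beta_*$, every state of norm $M_T$ has $F\ge(1-\beta_*/\beta)L$. Suppose that a droplet exists at $M=\lambda M_T>M_T$, and reduce its amplitude to norm $M_T$. Equations (3) and (12) then give

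$$
\tfrac45(\beta-\beta_*)(4/\lambda)^{3/2}\le F\le(5/4\beta)^2\delta.
$$

This fails for small $\delta$. The soliton is therefore the ground state on an interval above $M_T$.

Finally, let $\beta\uparrow\beta_*$ in Eq. (17). Since $\Delta(M_T)\to0$, we have $M_1\to M_T$. The same equation gives $\Delta(M)\ge\frac12\ln(M/M_T)$ at $\beta_*$. By continuity, for each $M\in(M_T,\bar M]$, $\Delta(M)$ stays positive slightly above $\beta_*$. Hence $M_1$ exists there as well, and tends to $M_T$ as $\beta\downarrow\beta_*$.

The point $(M_T,\beta_*)$ is thus a **critical end point**, where the continuous threshold terminates on the first-order line. For $\beta$ in an interval above $\beta_*$, the gas first binds continuously into a soliton and then jumps to a droplet.

## V. Experimental Realization

For $^{166}$Er with $a_{\rm dd}=66.5a_0$ and $\omega_\perp=2\pi\times180$ Hz, one has $\ell\approx1.099\times10^4a_0$. The table lists values of the closed formulas above. Its last column is the lower estimate $\sqrt{2/\pi}\,\sigma_x/a$ of Ref. [6], taken at $\sigma_x=\ell$.

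| $a_s/a_0$ | $\alpha$ | $\beta$ | $52(\alpha-1)\beta^2$ | $\mathcal N_T$ | Ref. [6] |
|---|---|---|---|---|---|
| 40 | 7.53 | 0.059 | 1.18 | 484 | 331 |
| 45 | 9.28 | 0.090 | 3.5 | 597 | 408 |
| 50 | 12.09 | 0.149 | 12.8 | 778 | 532 |

Both $\alpha$ and $\beta$ increase with $a_s$. Equation (20) is therefore exact for all $40a_0\le a_s<a_{\rm dd}$, including both planar cases simulated in Ref. [6].

Our sufficient conditions for a first-order transition are more conservative. At $a_s=40a_0$, Eq. (B1) with $\eta=1/8$ guarantees one in the plane for $\omega_\perp/2\pi\le11$ Hz, whereas Ref. [6] finds one numerically at 180 Hz. The same trial state and Eq. (27) place the critical end point between 7 and 153 Hz.

All of these statements concern the eGPE. Very close to $\mathcal N_T$ the gas is dilute and the breathing mode is slow. Quantum corrections beyond the local LHY term [20], as well as any residual in-plane confinement, should then limit the divergence in Eq. (26).

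## VI. Conclusion

We have shown that solitons and droplets of the three-dimensional dipolar eGPE are separated by a forbidden interval of kinetic energy. In weak tube and planar traps, this forces a first-order transition with a finite jump of the chemical potential. For the plane we obtained the exact binding threshold, a critical end point, and the asymptotic frequency and structure factor of the breathing mode.

We have not proved that the ground state evolves smoothly in tight traps. The existence of the crossover, and the point at which the first-order line ends there, still rest on the calculations of Ref. [6].

## Appendix A: Proof of the energy bounds

It suffices to consider $u\ge0$.

*Proof of Eq. (7).* Let $\mathbf p=(k_x,k_y)$, and let $n_{\mathbf p}(z)$ be the Fourier transform of $n$ in $x$ and $y$. For $j=1,2$, let $h_{\mathbf p}(z)$ have Fourier transform $(p/k)^j\tilde n$. It is the convolution of $n_{\mathbf p}$ with a probability density, namely $pK_0(p|z|)/\pi$ or $pe^{-p|z|}/2$, where $K_0$ is the modified Bessel function. Thus $\|h_{\mathbf p}\|_1\le\|n_{\mathbf p}\|_1$, and Eq. (6) gives

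$$
\|h_{\mathbf p}\|_2^2\le\Big(\frac{27}{16\pi^2}\frac{\|h_{\mathbf p}'\|_2^2}{p^2}\Big)^{1/3}\big(p\|n_{\mathbf p}\|_1^2\big)^{2/3}.
$$

We integrate over $d^2p/(2\pi)^2$. The left side gives $M(U-D)$ for $j=1$, and at least $M(U-2D)$ for $j=2$. The quantity $\|h_{\mathbf p}'\|_2^2/p^2$ gives $MD$ and $MD'$, respectively. By Hölder's inequality,

$$
M^2(U-D)^3\le\frac{27}{16\pi^2}DY^2,\qquad Y=\int\frac{d^2p}{(2\pi)^2}\,p\|n_{\mathbf p}\|_1^2, \tag{A1}
$$

and likewise for $j=2$.

Minkowski's inequality gives $\sqrt Y\le\int dz\,\langle u^2,|\nabla|u^2\rangle^{1/2}$, where the bracket and the gradient refer to a slice of fixed $z$. The form $\langle f,|\nabla|h\rangle$ is a positive multiple of

$$
\iint\frac{[f(\mathbf r)-f(\mathbf r')][h(\mathbf r)-h(\mathbf r')]}{|\mathbf r-\mathbf r'|^3}\,d^2r\,d^2r'.
$$

We use the elementary Stroock-Varopoulos estimate $(v^2-w^2)^2\le\frac43(v-w)(v^3-w^3)$, followed by Cauchy-Schwarz and Eq. (5):

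$$
\langle u^2,|\nabla|u^2\rangle\le\frac43\|u\|_6^3\|\nabla u\|_2\le\frac{8}{3\sqrt{\pi G}}\|u\|_2\|\partial_xu\|_2\|\partial_yu\|_2\|\nabla u\|_2.
$$

Hölder's inequality in $z$ yields $Y^2\le64M^4T_xT_yT/(9\pi G)$. Inserting this into Eq. (A1) proves both forms of Eq. (7).

*Proof of Eq. (22).* We first show that every normalized $h(x)\ge0$ satisfies

$$
\int h^4\le\frac1{\sqrt{2\pi}}+\frac{\|h'+xh\|_2}{\sqrt3}. \tag{A2}
$$

By density, we may take $h$ smooth, positive, and proportional to $\phi_0$ in each tail. Introduce $t=\int_{-\infty}^xh^2$, with inverse $X(t)$, and set $w(t)=h(X(t))^2=1/X'(t)$. Then $h'/h+x=w'/2+X$, which vanishes for the functions $w_0,X_0$ belonging to $\phi_0$. Hence

$$
\|h'+xh\|_2^2=\int_0^1\Big[\frac{(w-w_0)'}2+X-X_0\Big]^2dt\ge\frac14\int_0^1[(w-w_0)']^2dt.
$$

The last step holds because the cross term equals $\int(w-w_0)^2/(ww_0)\ge0$ after integration by parts. The boundary terms vanish, since $w-w_0$ and $X-X_0$ tend to zero at both ends. Finally,

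$$
\int h^4-\frac1{\sqrt{2\pi}}=\int_0^1(w-w_0)\,dt=\int_0^1(\tfrac12-t)(w-w_0)'\,dt,
$$

and Cauchy-Schwarz gives Eq. (A2).

Apply Eq. (A2) at each $(y,z)$, with column density $\bar n=\int n\,dx$. This gives

$$
MU\le\frac1{\sqrt{2\pi}}\int\bar n^2+\Big(\frac{MK_x}3\int\bar n^3\Big)^{1/2}.
$$

Since $\|\partial_i\sqrt{\bar n}\|_2^2\le MT_i$, Eq. (5) implies $\int\bar n^2\le M^2s/G$ and $\int\bar n^3\le M^3s^2/(\pi G)$. Equation (22) follows.

## Appendix B: Trial states and existence of minimizers

*Trial states.* For $n\propto\exp[-(x^2+y^2+\eta^2z^2)/\sigma^2]$ with $0<\eta<1$, direct integration gives

$$
T=\frac1{\sigma^2},\quad K=\frac{1+\eta^2/2}{\sigma^2}+\frac{\nu\sigma^2}2-\nu,\quad U=\frac{M\eta}{(2\pi)^{3/2}\sigma^3},\quad L\approx0.963\,\beta U^{3/2},
$$

$$
\frac DU=\eta^2\sum_{j\ge0}\frac{(1-\eta^2)^j}{2j+3}\le\eta^2\Big(\frac13+\ln\frac1\eta\Big).
$$

In the tube, $\sigma=1$ and small $\eta$ give $e_s<0$ for every $M$. In the plane, Eq. (21) gives $e_s\le0$.

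To construct a droplet, suppose that $\theta=1-\alpha D/U>0$. Choose $\sqrt U=2\theta/(5\beta)$ and $(1+\eta^2/2)T=\frac35W$. Then $L<\frac25W$, so $F<\nu\sigma^2/2-\nu$. The norm of this state is

$$
M_d=\frac52\Big(\frac{10\pi}3\Big)^{3/2}\frac{(1+\eta^2/2)^{3/2}}{\eta\,\theta^{5/2}}\,\beta. \tag{B1}
$$

If $M_d\le\bar M$, then $\frac53T\le W\le0.36\,T^{3/2}$. This implies $\sigma^2<0.05$ and $F<-0.9\nu$.

For $\eta=(4\alpha\ln\alpha)^{-1/2}$ and $\alpha>3$, one has $\eta^2<0.076$ and $\theta>0.595$. Therefore $M_d<660\beta\sqrt{\alpha\ln\alpha}$. Since $\bar M>5.9\sqrt{\alpha/\nu}$, condition (13) ensures $M_d\le\bar M$.

*Continuity.* By Eq. (15), $e$ and $e_s$ are nonincreasing in $M$. Rescaling the amplitude, together with Eq. (3), bounds their rate of decrease. Continuity in $\beta>0$ follows from the bound on $L$ in Eq. (3).

*Existence.* We use concentration compactness [21]. The idea of minimizing behind a kinetic-energy barrier is taken from Ref. [12].

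Let $e(M)<0$. A minimizing sequence $u_j$ is bounded in the energy space by Eq. (3), and its $U$ stays away from zero. After translations along the untrapped directions, a subsequence has a weak limit $u$ of norm $M'>0$.

By the Brezis-Lieb lemma [22], the norm and the product $MF$ split into the contributions of $u$ and $u_j-u$, up to $o(1)$. This includes the dipolar term, because its kernel is bounded, $|u_j|^2-|u|^2-|u_j-u|^2\to0$ in $L^2$, and $|u_j-u|^2\rightharpoonup0$.

By Eq. (15), any state of norm below $M$ has $F>e(M)$. The splitting is therefore impossible unless $M'=M$. The sequence then converges in $L^2$, $L^4$ and $L^5$, and $u$ is a minimizer by lower semicontinuity.

For $e_s<0$ and $M\le\bar M$, the same argument works provided that neither piece is a droplet. The quantity $b^2T$ is proportional to the norm times the total transverse kinetic energy, and both factors split additively. Each piece thus has $b\sqrt T\le0.36\sqrt{3/2}+o(1)<0.45$. A droplet would need $b\sqrt T\ge K/T\ge0.81$.

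## Appendix C: Ground state and modes near the threshold

*Profile.* The argument follows the energy-comparison method of Ref. [23]. For the state in Eq. (21), substitute $k_x=q\xi$ in $D$ and use $\int\frac{d\xi}{2\pi}\frac{\kappa_z^2}{\xi^2+\kappa^2}=\frac{\kappa_z^2}{2\kappa}$. This gives $F=-\delta q^2+[\Lambda+o(1)]q^3$, and therefore

$$
e_s\le-[1+o(1)]\frac{4\delta^3}{27\Lambda^2}. \tag{C1}
$$

Now let $u$ be a minimizer for $e_s$. Define $q^2=T_y+T_z$ and write $u=\sqrt M\,q\,\chi(x,q\boldsymbol\rho)$. Equations (23) and (24) give $\frac45\beta K^{3/2}\le L\le\delta K$ and $e_s\ge-\delta q^2$. With Eq. (C1), $q/\delta$ is thus bounded above and below. Equation (23) also gives $K_x=O(q^3)$.

Consequently $\chi$ is bounded in $H^1$. It differs from its projection $\phi_0R_\delta$ by $o(1)$ in $L^2$, and hence in $L^4$ and $L^5$. From $U\ge q^2$ we get $\int R_\delta^4\ge1/G-o(1)$, while $\|R_\delta\|_2\le1$ and $\|\nabla R_\delta\|_2\le1$. Nonnegative optimizing sequences of this kind for the first inequality (5) converge in $H^1$ to $R$, up to translations [14,21,24].

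The substitution $k_x=q\xi$ and Fatou's lemma now give $\alpha D+L\ge[\Lambda-o(1)]q^3$. Comparing Eq. (23) with Eq. (C1) forces

$$
q\simeq\frac{2\delta}{3\Lambda},\qquad\alpha D+L\simeq\Lambda q^3,\qquad K_x=o(q^3). \tag{C2}
$$

Since $2\mu-1=K-2W+\frac52L\simeq-q^2$, Eq. (25) follows.

*Rescaled operators.* Let $A_\pm=2H_\pm/q^2$ in the rescaled coordinates, and define

$$
\|\varphi\|_q^2=q^{-2}\|(\partial_x+x)\varphi\|_2^2+\|\nabla_\rho\varphi\|_2^2+\|\varphi\|_2^2.
$$

This norm controls the $H^1$ norm. The dipolar kernel becomes $\mathcal K=q^2k_z^2/(k_x^2+q^2k_\rho^2)$, which lies in $[0,1]$ and tends to zero almost everywhere.

By Eq. (C2), $\|\mathcal K^{1/2}\chi^2\|_2=O(\sqrt q)$. Moreover, $\|\mathcal K^{1/2}(\chi\varphi)\|_2=o(1)\|\varphi\|_q$, because $\chi\to\phi_0R$ in $L^4$ and multiplication by $\phi_0R$ is compact from $H^1$ to $L^2$. The LHY terms are $O(q)$. Hence

$$
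\langle\varphi,A_\pm\varphi\rangle=[1+o(1)]\|\varphi\|_q^2-(4\pm2)M\int\chi^2\varphi^2. \tag{C3}
$$

For $\varphi$ supported outside a sufficiently large fixed radius $\rho_0$, Eq. (C3) gives $\langle\varphi,A_-\varphi\rangle\ge\frac12\|\varphi\|_2^2$. Apply this to $\zeta\chi$, where $\zeta$ is a bounded truncation of $(e^{(\rho-\rho_0)/4}-1)_+$. Since $A_-\chi=0$,

$$
\tfrac12\|\zeta\chi\|_2^2\le\langle\zeta\chi,A_-\zeta\chi\rangle=\int|\nabla\zeta|^2\chi^2\le\tfrac18\big(\|\zeta\chi\|_2^2+1\big).
$$

Thus $\chi$ decays exponentially in $L^2$, uniformly in $\delta$, and all its in-plane moments converge. We place its center of mass at the origin.

*Coercivity.* The limiting operators are $-\nabla_\rho^2+1-(2\pm1)Q^2$. It is known [24,25] that the one with the lower sign is strictly positive on functions orthogonal to $Q$. The one with the upper sign is strictly positive on functions orthogonal to $Q$, $yQ$, $zQ$ and $\rho^2Q$. For small $\delta$ and some $c_0>0$, it follows that

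$$
\langle\varphi,A_\pm\varphi\rangle\ge c_0\|\varphi\|_q^2 \tag{C4}
$$

under the corresponding conditions with $\chi$ in place of $Q$. Otherwise, a sequence with $\|\varphi\|_q=1$ and $\langle\varphi,A_\pm\varphi\rangle\le o(1)$ would have a weak limit of the form $\phi_0(x)h(\boldsymbol\rho)$. By Eq. (C3), $h$ would be nonzero and its limiting form would be nonpositive, a contradiction.

*Dilation mode.* Let $\chi_0=(1+\boldsymbol\rho\cdot\nabla_\rho)\chi$, which has finite energy by the decay estimate and elliptic regularity. Commuting $A_-$ with $\rho^2$, and differentiating the eGPE under an in-plane dilation, we find

$$
A_-(\rho^2\chi)=-4\chi_0,
$$

$$
A_+\chi_0=-\frac2{q^2}(-\partial_x^2+x^2-2\mu)\chi+2\beta M^{3/2}q\chi^4+4\alpha M(\mathcal K'\chi^2)\chi.
$$

Here $\mathcal K'=\mathcal K\,k_x^2/(k_x^2+q^2k_\rho^2)\le\mathcal K$. Pairing the second identity with $\chi_0$ gives

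$$
\langle\chi_0,A_+\chi_0\rangle=\frac{3L+8\alpha D''}{2q^2}\simeq\frac32\Lambda q\simeq\delta, \tag{C5}
$$

where $D''$ is defined like $D$, with kernel $k_z^2k_x^4/k^6$. To obtain the asymptotics, note that Eq. (C2) leaves no loss in Fatou's lemma, so the rescaled integrand of $D$ converges in $L^1$. Therefore

$$
\frac{D''}{D}\to\frac1\pi\int\frac{\xi^4\,d\xi}{(1+\xi^2)^3}=\frac38.
$$

For $\varphi\perp\chi$, the three terms of $A_+\chi_0$ contribute $O(\sqrt{K_x}/q)$, $O(q)$ and $o(\sqrt q)$, each multiplied by $\|\varphi\|_q$. Thus

$$
\langle\varphi,A_+\chi_0\rangle=o(\sqrt\delta)\,\|\varphi\|_q. \tag{C6}
$$

*Spectrum.* Removing the Goldstone modes from Eq. (4) amounts to imposing $f\perp\chi,y\chi,z\chi$. Write $f=t\chi_0+\varphi$, with $\varphi$ also orthogonal to $\rho^2\chi$. Equations (C4)–(C6) give

$$
\langle f,A_+f\rangle=[1+o(1)]\big(\delta t^2+\langle\varphi,A_+\varphi\rangle\big),
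$$

$$
\langle f,A_-^{-1}f\rangle=\tfrac14[I+o(1)]\,t^2+\langle\varphi,A_-^{-1}\varphi\rangle.
$$

By the min-max principle, the lowest eigenvalue is $(2\omega_B/q^2)^2\simeq4\delta/I$. The rest of the spectrum is at least $c_0^2$. For the lowest mode, Eq. (C4) implies $\|\varphi\|_q=O(\sqrt\delta)\,|t|$, and its normalization gives $t^2\simeq2/\sqrt{I\delta}$. Finally, $\int e^{i\kappa z}\chi\chi_0\to-\kappa P'(\kappa)/2$. This proves Eq. (26).
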